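\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}

\title{The scaling window of random $(2+p)$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random satisfiability, scaling window, unit clause algorithm, reflected Brownian motion, Airy function}
\subjclass{60C05 (Primary); 60F17, 60J80, 68Q87 (Secondary)}

\begin{document}

\begin{abstract}
We consider a random Boolean formula on $n$ variables in which a proportion $p$ of the clauses have three literals and the others have two. For $p\le 2/5$, such a formula is known to lose satisfiability at the same density as its 2-clauses do. Monasson, Zecchina, Kirkpatrick, Selman and Troyansky predicted that the transition then also has the critical behaviour of random 2-SAT. For every $p<2/5$, we prove that the scaling window has width of order $n^{-1/3}$, and that both of its tails have the same form as in the theorem of Bollob\'as, Borgs, Chayes, Kim and Wilson for $p=0$. The proof treats unit propagation as a fire, and repairs a conflict by reversing a single path through the burnt region.

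For $2/5\le p\le 1$, we prove that near its critical density the unit clause algorithm succeeds with probability $\exp(-\Theta(n^{1/6}))$, and we express the constant in terms of the Airy function. This confirms a prediction of Deroulers and Monasson.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Take $n$ Boolean variables. A \emph{literal} is a variable or its negation, and a \emph{$j$-clause} is a disjunction of $j$ literals on distinct variables. For $p\in[0,1]$ and $r>0$, let $F_p(n,r)$ be the conjunction of $\fl{(1-p)rn}$ 2-clauses and $\fl{prn}$ 3-clauses, chosen uniformly and independently. This is the random $(2+p)$-SAT formula of density $r$.

The \emph{unit clause algorithm} tries to satisfy a formula by assigning one variable at each step. Variables which have not yet been assigned are \emph{free}, as are their literals. A clause is a \emph{unit clause} if one of its literals is free and the others are false. When unit clauses are present, the algorithm picks one at random and satisfies it. Otherwise, it makes a uniformly chosen free literal true. We say that a \emph{clash} occurs when all the literals of some clause become false, and that the algorithm \emph{succeeds} if it completes $n$ steps without a clash.

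Put
\[
r_p=\frac{1}{1-p}\quad\text{for } p\le \frac25, \qquad r_p=\frac{24p}{(p+2)^2}\quad\text{for } p\ge \frac25 .
\]
This is the critical density for the algorithm, and for $p\le 2/5$ it is also the satisfiability threshold \cite{AKKK}. Two questions arise about densities close to $r_p$.
\begin{enumerate}
\item For $p\le 2/5$, over how wide a range of densities does the formula lose satisfiability?
\item For $p\ge 2/5$, how fast does the probability of success of the algorithm vanish?
\end{enumerate}
Our main theorem concerns the first question.

\begin{thm}\label{thm:window}
\begin{itemize}
\item[(i)] Fix $p\in[0,2/5)$. There are constants $\eps_0,\lambda_0,c,C>0$ such that the following holds for all large $n$. Let $r=r_p(1+\lambda n^{-1/3})$, where $\lambda_0\le|\lambda|\le\eps_0n^{1/3}$. Then
\begin{align*}
c|\lambda|^{-3}&\le \Prob(F_p(n,r)\text{ is unsatisfiable})\le C|\lambda|^{-3} &&\text{if }\lambda<0,\\
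e^{-C\lambda^3}&\le \Prob(F_p(n,r)\text{ is satisfiable})\le e^{-c\lambda^3} &&\text{if }\lambda>0.
\end{align*}
\item[(ii)] Let $p=2/5$. There is a constant $C$ such that, for all large $n$ and all $\eps\in(0,1/2]$,
\[
\Prob(F_p(n,r_p(1-\eps))\text{ is unsatisfiable})\le \frac{C}{n\eps^{7/2}}.
\]
\end{itemize}
\end{thm}

By monotonicity, part (i) implies that the probability of satisfiability stays away from $0$ and $1$ when $\lambda$ is bounded. So for $p<2/5$ the scaling window has width of order $n^{-1/3}$ in the density, or $n^{2/3}$ in the number of clauses.

The answer to the second question involves the Airy function $\Ai$. To the right of the largest zero of $\Ai$, the function $\Ai'/\Ai$ decreases from $+\infty$ to $-\infty$. Let $z(v)$, $v\in\R$, be its inverse there, and define
\[
\mu(v)=\frac{v^2-z(v)}{2},\qquad \Phi(\lambda)=\int_0^\infty\mu(\lambda-s^2)\,ds .
\]
We will see that $\Phi$ is finite, positive and continuous.

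\begin{thm}\label{thm:airy}
Fix $p\in[2/5,1]$ and $\lambda\in\R$. Let $N=(p+2)n/(6p)$ and $r=r_p(1+\lambda N^{-1/3})$. Then, as $n\to\infty$,
\[
-\frac{1}{N^{1/6}}\log\Prob(\text{the unit clause algorithm succeeds on }F_p(n,r))\to
\begin{cases}\Phi(\lambda)&\text{if }p=2/5,\\ 2\Phi(\lambda)&\text{if }p>2/5.\end{cases}
\]
\end{thm}

The case $p=1$ describes random 3-SAT near density $8/3$.

\subsection{Motivation: universality in random satisfiability}

Random 2-SAT has its threshold at density $1$, by the work of Chv\'atal and Reed \cite{CR} and Goerdt \cite{Goerdt}. Its scaling window was determined by Bollob\'as, Borgs, Chayes, Kim and Wilson \cite{BBCKW}.

\begin{thm}[\cite{BBCKW}]\label{thm:BBCKW}
There are constants $\eps_0,\lambda_0,c,C>0$ such that, for $\lambda_0\le|\lambda|\le\eps_0n^{1/3}$, the four inequalities of Theorem~\ref{thm:window}(i) hold for a uniformly random set of $n+\lambda n^{2/3}$ distinct 2-clauses.
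\end{thm}

Random 3-SAT behaves differently. Its threshold was only recently shown to exist, by Carenini \cite{Carenini}, and the number of clauses at which it becomes unsatisfiable has variance of order $n$ \cite{OpenAI}.

Monasson, Zecchina, Kirkpatrick, Selman and Troyansky \cite{Nature,MZKST} used the $(2+p)$-SAT model to study the passage from one behaviour to the other. On the basis of replica calculations and simulations, they predicted that for $p$ below a tricritical value $p_0$ the transition is of the same kind as that of 2-SAT, including the exponent which governs its width. Monasson and Zecchina \cite{MZ} placed $p_0$ between $2/5$ and $0.416$, and Biroli, Monasson and Weigt \cite{BMW} predicted that $p_0=2/5$.

Achlioptas, Kirousis, Kranakis and Krizanc \cite{AKKK} proved that the threshold is $1/(1-p)$ for $p\le2/5$. Their result shows that the width of the window tends to $0$, and an argument of Wilson \cite{Wilson} bounds the width below by a multiple of $n^{-1/2}$. To our knowledge, its order has not been determined for any $p\in(0,1)$. Theorem~\ref{thm:window} establishes the predicted exponent for all $p<2/5$. We do not determine the exponent at $p=2/5$, where we only confine the transition to an interval of length $O(n^{-2/7})$. Nor do we say anything about the range $2/5<p<p_0$, should it be non-empty.

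Two of the four inequalities in Theorem~\ref{thm:window}(i) follow from Theorem~\ref{thm:BBCKW} by discarding the 3-clauses. Our work lies in the other two, for which we must construct satisfying assignments. There is a heuristic reason why the 3-clauses cannot be ignored here. Inside the window, the 2-clauses force of order $n^{2/3}$ literals to be false \cite{BBCKW}. A 3-clause consists of three such literals with probability of order $1/n$, and there are of order $n$ 3-clauses.

The unit clause algorithm was analysed by Chao and Franco \cite{CF}. Frieze and Suen \cite{FS} found its limiting probability of success on random 3-SAT, which tends to $0$ as $r\uparrow8/3$. Deroulers and Monasson \cite{DM1,DM2} studied the critical regime by non-rigorous methods. They arrived at the exponents $1/6$ and $1/3$, at the killed diffusion which appears in Section~\ref{sec:diffusion}, and at a scaling function given in terms of $\Ai$. Theorem~\ref{thm:airy} proves their prediction for this algorithm. They also make predictions for other algorithms, which we do not treat.

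\subsection{Our analysis}

We take our approach from Goldschmidt and Krea\v{c}i\'c \cite{GK}, who model the Karp--Sipser algorithm by a fire which crosses a random multigraph in \emph{waves}. They generate the multigraph only as it burns. The number of burning edges is then close to a reflected random walk, whose local time counts the waves and whose height gives the rate of clashes. For us, the unit clauses play the part of the burning edges, and a new wave starts whenever there are none left. Descriptions of unit clauses as a queue go back to \cite{CF,FS}; see also \cite{Achlioptas}.

In our setting a single clash is fatal. For Theorem~\ref{thm:airy}, this means that we must study a reflected walk which is killed at a rate proportional to its height. For Theorem~\ref{thm:window}, it means that we must change the algorithm. Suppose that each assignment creates on average $1-\kappa$ new unit clauses. Roughly speaking, waves then start at rate $\kappa$ per step, and each contains a clash with probability of order $1/(n\kappa^2)$. If $p<2/5$ and $r=r_p(1-\eps)$, then $\kappa$ is of order $\eps+t$ after $tn$ steps. We should therefore expect of order $\log(1/\eps)$ clashes, which is too many.

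Frieze and Suen \cite{FS} deal with a clash by backtracking over the current wave. Close to criticality this is awkward, since a failed wave has revealed a large part of the formula. Instead, we keep the whole wave, and reverse only the path which leads from its starting point to the clash. A second fire is then started from the reversed literals. Every variable we have reached remains assigned, so the rest of the formula keeps its exact distribution. We show that this repair leaves a failure probability of only $O(1/(n^2\kappa^5))$ per wave. The total is then of order
\[
\int_0^1\frac{dt}{n(\eps+t)^4}\asymp\frac{1}{n\eps^3},
\]
as required.

Section~\ref{sec:chain} describes the Markov chain followed by the unit clauses. Section~\ref{sec:below} analyses the repair and gives the bound below the window. Section~\ref{sec:above} gives the bound above the window and completes the proof of Theorem~\ref{thm:window}. For $p\ge2/5$, Section~\ref{sec:diffusion} treats the steps near the critical time, and Section~\ref{sec:end} treats the remaining steps and proves Theorem~\ref{thm:airy}. The constants $c$ and $C$ may change from line to line.

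\section{The Markov chain}\label{sec:chain}

\subsection{Transition probabilities}

Run the unit clause algorithm, and record for each clause only whether it is satisfied and, if it is not, how many free literals it has. Given this record, the free parts of the unsatisfied clauses are independent and uniformly distributed \cite{CF,Achlioptas}. In particular, the next literal to be made true is independent of all these clauses, apart from the unit clause being served.

It follows that the clauses decide independently whether, and when, to become unit clauses. A 2-clause and a 3-clause do so at step $i+1$ with respective probabilities
\begin{equation}\label{eq:arrival}
\frac{2(n-i-1)}{4\binom n2}\qquad\text{and}\qquad\frac{2i(n-i-1)}{8\binom n3}.
\end{equation}
Let $\xi_{i+1}$ be the number of clauses which become unit clauses at step $i+1$.

Let $X_i$ be the number of unit clauses after step $i$, not counting the one which is served next. At step $i+1$, each of them is independently falsified with probability $1/(2(n-i))$ and satisfied with the same probability. To encode this, take independent marks $\omega_{i,j}$, for $0\le i<n$ and $j\ge1$, which read \emph{false} and \emph{true} with these probabilities and are otherwise \emph{blank}. Let $b_i(x)$ be the number of blanks among $\omega_{i,1},\dots,\omega_{i,x}$. Then $X_0=0$ and
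\[
X_{i+1}=(b_i(X_i)+\xi_{i+1}-1)_+ .
\]
There is a clash at step $i+1$ if and only if one of $\omega_{i,1},\dots,\omega_{i,X_i}$ reads false. No unit clauses remain after that step if $b_i(X_i)+\xi_{i+1}=0$.

This construction is monotone: decreasing $X$ at some time, or decreasing any of the $\xi_i$, can only decrease the later values of $X$ and remove clashes. So the probability of success is non-increasing in the numbers of 2-clauses and 3-clauses.

\subsection{A Poisson formula}

For $\alpha,\Delta\ge0$, let $\F(n,\alpha,\Delta)$ be the formula which contains an independent Poisson number of copies of each possible 2-clause and 3-clause, with respective means
\[
\nu_2=\frac{\alpha}{2n}\qquad\text{and}\qquad\nu_3=\frac{3\Delta}{4n^2}.
\]
The total numbers of 2-clauses and 3-clauses are independent Poisson variables with means $\alpha n+O(1)$ and $\Delta n+O(1)$. Given these numbers, the clauses are independent and uniform. Set
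\[
\rho(t)=(1-t)\left(\alpha+\tfrac32\Delta t\right),\qquad\text{so that}\qquad \rho(i/n)=2(n-i)(\nu_2+i\nu_3).
\]
By (\ref{eq:arrival}), for this formula the $\xi_i$ are independent Poisson variables, and
\begin{equation}\label{eq:mean}
\rho(i/n)-O(1/n)\le\E\xi_{i+1}\le\rho(i/n).
\end{equation}

To \emph{inspect} a possible clause is to find out whether it is present in the formula. Given a partial assignment, the \emph{residual formula} is obtained by deleting the satisfied clauses and the false literals.

\begin{lem}\label{lem:residual}
Suppose that a procedure inspects clauses of $\F(n,\alpha,\Delta)$ one after another, and stops having assigned $i$ variables. Suppose also that
\begin{itemize}
\item[(a)] every clause of the formula with at most one free variable is satisfied;
\item[(b)] no clause with two or more free variables has been inspected.
\end{itemize}
Then, given everything seen so far, the residual formula has the law of $\F(n-i,\rho(i/n),\Delta(1-i/n)^2)$.
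\end{lem}

\begin{proof}
By (a), the residual formula contains only 2-clauses and 3-clauses. A residual 2-clause comes either from itself or from one of the $i$ 3-clauses obtained by adding a false literal to it. By (b), none of these has been inspected. So the multiplicities of the residual clauses are independent Poisson variables, with means $\nu_2+i\nu_3$ for 2-clauses and $\nu_3$ for 3-clauses.
\end{proof}

The unit clause algorithm only needs to inspect clauses with at most one free variable. So the lemma applies when it has made no clash and has no unit clauses left.

\subsection{A coupling with a reflected random walk}

Define $Y_0=0$ and $Y_{i+1}=(Y_i+\xi_{i+1}-1)_+$. Then $X_i\le Y_i$ for all $i$, and
\begin{equation}\label{eq:lindley}
Y_i=\max_{0\le j\le i}\ \sum_{l=j+1}^i(\xi_l-1).
\end{equation}
For $0\le i\le j\le n$, put
\begin{equation}\label{eq:W}
W(i,j)=\prod_{l=i}^{j-1}\left(1-\frac1{2(n-l)}\right)^{Y_l}\ge\exp\left(-\sum_{l=i}^{j-1}\frac{Y_l}{n-l}\right).
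\end{equation}
Given all the $\xi_l$, this is the probability that none of the marks $\omega_{l,1},\dots,\omega_{l,Y_l}$, $i\le l<j$, reads false. It is therefore a lower bound for the conditional probability that steps $i+1,\dots,j$ are free of clashes.

\section{Below the window}\label{sec:below}

In this section $\alpha=1-\eps$ with $0<\eps\le1$, and $0\le\Delta\le2/3$. We write $a=1-3\Delta/2$. All constants are absolute.

\begin{prop}\label{prop:below}
We have
\[
\Prob(\F(n,1-\eps,\Delta)\text{ is unsatisfiable})\le\frac{C}{n\eps^3\max(a,\sqrt\eps)}.
\]
\end{prop}

By increasing $C$, we may assume that $n\eps^3$ exceeds any given constant. We have
\[
1-\rho(t)=\eps(1-t)+at+(1-a)t^2 .
\]
This is at most $\eps+at+t^2$. Since $at+(1-a)t^2\ge\max(at,t^2)$, it is at least $(\eps+at+t^2)/2$ for $t\le1/2$, and at least $1/4$ for $t\ge1/2$. Hence, setting
\[
\kappa_i=\frac1{12}\left(\eps+\frac{ai}{n}+\frac{i^2}{n^2}\right),
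\]
we obtain
\begin{equation}\label{eq:kappa}
\rho(i/n)\ge1-12\kappa_i\qquad\text{and}\qquad\rho(t)\le1-\kappa_i\quad\text{for all }t\in[i/n,1].
\end{equation}

We will build a satisfying assignment in waves, and after each successful wave conditions (a) and (b) of Lemma~\ref{lem:residual} will hold. Consider a wave which starts when $i<n$ variables have been assigned, and write $\kappa=\kappa_i$. Until we come to sum over the waves, all clauses and variables are those of the residual formula. Its 2-clauses have mean multiplicity $\nu=\nu_2+i\nu_3\le1/n$, and we have
\begin{equation}\label{eq:pair}
\nu+n\nu_3\le 2/n .
\end{equation}

\subsection{Spreading the fire}

The basic operation, which we call a \emph{spread}, acts on an ordered list of literals on distinct variables. We regard the listed literals as true. An initial segment of the list is \emph{burnt}, and the rest is \emph{burning}.

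Let $u$ be the first burning literal. For each variable $x$ which does not yet appear in the list, inspect one at a time the clauses
\[
\bar u\vee y\qquad\text{and}\qquad\bar w\vee\bar u\vee y,\qquad\text{where $y\in\{x,\bar x\}$ and $w$ is burnt},
\]
stopping as soon as one is found to be present. If this happens, append the corresponding literal $y$ to the list as a burning literal, and call it a \emph{child} of $u$. When all variables $x$ have been treated, $u$ becomes burnt. Repeat until nothing is burning.

The literals which were burning at the start are the roots of a forest, which is listed in breadth-first order. Let $Z_g$ be the size of its $g$th generation. No clause is inspected twice in a spread, since the literal $u$ can be recovered from the clause: it belongs to the last but one of its variables in the order of the list, with unlisted variables placed at the end.

\begin{lem}\label{lem:spread}
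Suppose that none of the clauses which the spread may inspect has been inspected before.
\begin{itemize}
\item[(i)] The forest can be coupled so as to be contained in a Galton--Watson forest with the same roots and Poisson$(1-\kappa)$ offspring.
\item[(ii)] Consider the possible clauses which are falsified by the final list, and whose last two variables belong to the forest. Those which the spread has inspected are absent. The others have mean multiplicities summing to at most $4\sum_gZ_g^2/n$.
\item[(iii)] Consider a clause made up of one literal on an unlisted variable and negations of listed literals, the last of which is in the forest. Then this clause has been inspected and is absent.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that, when the turn of $u$ comes, the list has length $\ell$ and $s$ literals are burnt. Each unlisted variable independently gives a child of $u$ with probability $1-e^{-2(\nu+s\nu_3)}$. So the number of children is stochastically dominated by a Poisson variable of mean
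\[
2(n-i-\ell)(\nu_2+(i+s)\nu_3)\le\rho\left(\frac{i+\ell}n\right)\le1-\kappa,
\]
where we used $s\le\ell$ and (\ref{eq:kappa}).

(ii) An inspected clause which is present is satisfied by the child it produced, so it is not falsified. Now take a falsified clause whose last two literals are $\bar u$ and then $\bar y$. If $y$ was not in the list by the end of the turn of $u$, then the clause was inspected during that turn. Otherwise, $y$ lies in the same generation as $u$ or in the next one. There are at most $\sum_gZ_g(Z_g+Z_{g+1})\le2\sum_gZ_g^2$ such pairs $(u,y)$. Each accounts for one 2-clause and at most $n$ 3-clauses, and (\ref{eq:pair}) gives the bound.

(iii) The clause was inspected during the turn of the last of the listed literals. Had it been present, its remaining variable would have been listed.
\end{proof}

\subsection{A wave and its repair}

A wave proceeds as follows.
\begin{enumerate}
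\item[1.] Choose any free literal, and run a spread from the list consisting of this burning literal alone. Let $\A$ be the final list. It forms a tree.
\item[2.] Inspect the clauses all of whose variables appear in $\A$. If $\A$ falsifies none of those present, make the literals of $\A$ true and end the wave.
\item[3.] Otherwise, choose a clause $D$ which is present and falsified, and let $\bar u$ be its first literal. Let $L$ be the path in the tree from the root to $u$, including both ends, and let $\bar L$ consist of the negations of its literals. Run a second spread, from the list in which $\A\setminus L$ is burnt and $\bar L$ is burning.
\item[4.] Inspect the clauses all of whose variables appear in the new list. If the list falsifies one which is present, the wave \emph{fails}. If not, make the listed literals true and end the wave.
\end{enumerate}

Every clause inspected by the second spread has two literals which are not negations of literals of $\A$, and one of its variables lies outside $\A$. So it was not inspected in step 1 or step 2, and Lemma~\ref{lem:spread} applies to both spreads.

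A wave which does not fail preserves the conditions of Lemma~\ref{lem:residual}. Indeed, every inspected clause has at most one free variable at the end of the wave, which gives (b). Clauses with no free variable are satisfied, since we have checked them. Finally, take a possible clause with one free literal and all other literals false. It is absent by Lemma~\ref{lem:spread}(iii), applied to the second spread if the clause involves a literal of the second forest, and to the first spread otherwise. This gives (a).

Let $S=|\A|$. Let $M$ be the larger of the number of generations of $\A$ and the size of its largest generation. Then
\begin{equation}\label{eq:M}
|L|\le M,\qquad S\le M^2,\qquad\sum_gZ_g^2\le M^3,\qquad \E M^j\le C_j\kappa^{1-j}\quad(j\ge2),
\end{equation}
where the last bound follows from Lemma~\ref{lem:spread}(i) and Lemma~\ref{lem:GW}(i) in the Appendix.

\begin{lem}\label{lem:fail}
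The wave fails with probability at most $C/(n^2\kappa^5)$.
\end{lem}

\begin{proof}
Condition on the record of the first spread. The clauses which it did not inspect are still independent. Let $\mathcal D$ be the set of those among them which are falsified by $\A$. By Lemma~\ref{lem:spread}(ii), the clause chosen in step 3 belongs to $\mathcal D$, and
\begin{equation}\label{eq:D}
\sum_{D\in\mathcal D}\Prob(D\text{ is present})\le\frac{4M^3}{n}.
\end{equation}
For each $D\in\mathcal D$, let $E_D$ be the event that steps 3 and 4, carried out with the path $L$ determined by $D$, end in failure. The list $(\A\setminus L)\cup\bar L$ satisfies $D$, and the second spread does not inspect $D$. Hence $E_D$ is independent of the presence of $D$. We bound its probability by considering two kinds of clause.

First consider clauses whose variables all appear in $\A$. Each clause found by the first spread remains satisfied after the reversal. To see this, suppose that it produced the child $y$ of $w$. If $y\notin L$, then $y$ is still true. If $y\in L$, then also $w\in L$, so $\bar w$ is now true. A clause which is present and falsified after the reversal was therefore not inspected by the first spread. It either belongs to $\mathcal D$ or contains a literal of $L$. By (\ref{eq:pair}), (\ref{eq:M}) and (\ref{eq:D}), such a clause is present with probability at most
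\[
\frac{4M^3}n+\frac{2|L|S}{n}\le\frac{6M^3}n .
\]

Next consider falsified clauses which contain a variable outside $\A$. If the last but one variable of such a clause appears in $\A\setminus L$, then the clause is absent, by Lemma~\ref{lem:spread}(iii) for the first spread. Otherwise, its last two variables belong to the second forest, and the first spread did not inspect it. The second forest has $|L|\le M$ roots. By Lemma~\ref{lem:spread}(i) and (ii), and Lemma~\ref{lem:GW}(ii), such a clause is present with probability at most
\[
\frac4n\left(\frac{M^2}{\kappa}+\frac M{\kappa^2}\right).
\]

We multiply the sum of these two bounds by (\ref{eq:D}) and remove the conditioning. By (\ref{eq:M}), the probability of failure is at most
\[
\frac C{n^2}\,\E\left[M^6+\frac{M^5}\kappa+\frac{M^4}{\kappa^2}\right]\le\frac{C}{n^2\kappa^5}.\qedhere
\]
\end{proof}

\subsection{The number of waves}

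We control the number of waves by showing that each assigns many variables on average.

\begin{lem}\label{lem:size}
If $n\eps^3$ is large enough, then $\E\min(S,\kappa n)\ge1/(48\kappa)$.
\end{lem}

\begin{proof}
Suppose that a literal takes its turn in the first spread when the list has length $\ell$. Given the past, its expected number of children is at least
\[
(n-i-\ell)(1-e^{-2\nu})\ge2\nu(1-\nu)(n-i-\ell)\ge\rho(i/n)-\frac{3\ell}n .
\]
There are $S$ turns and $S-1$ children in all, and $\ell\le S$ throughout. Hence $\E S-1\ge\rho(i/n)\E S-3\E S^2/n$. Now $\E S^2\le\E M^4\le C\kappa^{-3}$, and $n\kappa^3\ge n\eps^3/12^3$ is large. So (\ref{eq:kappa}) gives $12\kappa\,\E S\ge1/2$. Finally,
\[
\E\min(S,\kappa n)\ge\E S-\frac{\E S^2}{\kappa n}\ge\frac1\kappa\left(\frac1{24}-\frac{C}{n\kappa^3}\right)\ge\frac1{48\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:below}]
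Run waves until one fails or all variables are assigned. In the second case we have satisfied the formula. Let $I_j$ be the number of variables assigned before the $j$th wave, and let $S_j$ be the size of its first spread. By Lemmas~\ref{lem:residual}, \ref{lem:fail} and \ref{lem:size},
\[
\Prob(\text{some wave fails})\le\frac C{n^2}\,\E\sum_j\frac1{\kappa_{I_j}^{5}}
\le\frac{C}{n^2}\,\E\sum_j\frac{\min(S_j,\kappa_{I_j}n)}{\kappa_{I_j}^4}.
\]
The intervals $[I_j,I_j+S_j)$ are disjoint subsets of $[0,n)$. Moreover, $\kappa_i\le2\kappa_{I_j}$ when $I_j\le i\le\min(n,I_j+\kappa_{I_j}n)$. So the last sum is at most $16\sum_{i<n}\kappa_i^{-4}$, and the probability of failure is at most
\[
\frac C{n^2\eps^4}+\frac Cn\int_0^1\frac{dt}{(\eps+at+t^2)^4}.
\]
Dropping either $t^2$ or $at$ from the denominator shows that the integral is at most $C\eps^{-3}/\max(a,\sqrt\eps)$. Since $n\eps\ge1$, the first term is also of the required order.
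\end{proof}

\section{Above the window}\label{sec:above}

Above the window, we run the unit clause algorithm until the residual formula is subcritical, and pay for the absence of clashes along the way. Coppersmith, Gamarnik, Hajiaghayi and Sorkin \cite{CGHS} use a similar run in their study of random MAX 2-SAT.

\begin{prop}\label{prop:above}
Fix $\Delta<2/3$. There are constants $\eps_1,\lambda_1,C>0$ such that, for $\lambda_1n^{-1/3}\le\eps\le\eps_1$,
\[
\Prob(\F(n,1+\eps,\Delta)\text{ is satisfiable})\ge e^{-Cn\eps^3}.
\]
\end{prop}

\begin{proof}
With $a=1-3\Delta/2>0$, we have $\rho(t)\le1+\eps-at$. Let $i_0=\lceil2\eps n/a\rceil$, and take $\eps_1$ so small that $4i_0\le n/2$. By (\ref{eq:mean}), we have $\E\xi_l\le1+\eps$ for all $l$, and $\E\xi_l\le1-\eps$ for $l>i_0$. Let $G$ be the event that
\[
\max_{i\le4i_0}\left|\sum_{l=1}^i(\xi_l-\E\xi_l)\right|\le\frac{\eps i_0}4 .
\]
Kolmogorov's inequality gives $\Prob(G^c)\le128/(\eps^2i_0)\le64/(n\eps^3)$, which is at most $1/2$ if $\lambda_1$ is large.

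On $G$, it follows from (\ref{eq:lindley}) that $Y_i\le3\eps i_0/2$ for all $i\le4i_0$. We also have $\sum_{l=i_0+1}^{4i_0}(\xi_l-1)\le-5\eps i_0/2$. So the reflection must act at some step $l\in(i_0,4i_0]$, which means that $Y_{l-1}+\xi_l=0$. After this step there are no unit clauses. By (\ref{eq:W}), the probability that $G$ occurs and that the first $4i_0$ steps are free of clashes is at least
\[
\tfrac12\exp\left(-12\eps i_0^2/n\right)\ge e^{-Cn\eps^3}.
\]

Stop the algorithm at the first step $l>i_0$ after which there are no unit clauses. Suppose that $l\le4i_0$ and that there has been no clash. By Lemma~\ref{lem:residual}, the residual formula is then a Poisson formula on at least $n/2$ variables, with parameters at most $1-\eps$ and $\Delta$. By Proposition~\ref{prop:below} and monotonicity, it is satisfiable with probability at least $1/2$, provided that $\lambda_1$ is large.
\end{proof}

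\begin{proof}[Proof of Theorem~\ref{thm:window}]
In part (i), write $\eps=|\lambda|n^{-1/3}$, so that $n\eps^3=|\lambda|^3$.

We start with the two bounds which use only the 2-clauses. There are $m\le2n$ of them. The probability that at least $j$ of them repeat an earlier one is at most $\binom mj(m/(2n(n-1)))^j\le(C/j)^j$. So with probability at least $1-e^{-\eps n/4}$, there are at least $n+(\lambda-|\lambda|/2)n^{2/3}$ distinct 2-clauses. Given their number, they form a uniform set. Theorem~\ref{thm:BBCKW} and monotonicity now give the lower bound for $\lambda<0$ and the upper bound for $\lambda>0$, after adjusting the constants.

Next let $p\le2/5$ and $r=r_p(1-\eps)$ with $\eps\le1/2$, and put $\Delta=pr\le p/(1-p)$. By the central limit theorem, for large $n$ the formula $\F(n,1-\eps,\Delta)$ has at least as many clauses of each length as $F_p(n,r)$ with probability at least $1/5$. Hence
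\[
\Prob(F_p(n,r)\text{ is unsatisfiable})\le5\,\Prob(\F(n,1-\eps,\Delta)\text{ is unsatisfiable}).
\]
If $p<2/5$, then $a=1-3\Delta/2$ is bounded away from $0$, and Proposition~\ref{prop:below} gives the upper bound for $\lambda<0$. If $p=2/5$, it gives part (ii).

Finally, let $p<2/5$ and $r=r_p(1+\eps)$, and fix $\Delta\in(p/(1-p),2/3)$. If $\eps_0$ is small, then $\F(n,1+2\eps,\Delta)$ has at least as many clauses of each length as $F_p(n,r)$, except with probability at most $2e^{-cn\eps^2}$. By Proposition~\ref{prop:above},
\[
\Prob(F_p(n,r)\text{ is satisfiable})\ge e^{-Cn\eps^3}-2e^{-cn\eps^2}.
\]
For small $\eps_0$ and large $n$, the second term is at most half of the first. This gives the lower bound for $\lambda>0$.
\end{proof}

\section{Diffusion limit for $p\ge2/5$}\label{sec:diffusion}

From now on, $p$, $\lambda$, $N$ and $r$ are as in Theorem~\ref{thm:airy}, and we work with the Poisson formula $\F(n,(1-p)r,pr)$. Let $i_*=n-N$. Note that $0\le i_*\le N$, with $i_*=0$ exactly when $p=2/5$. Completing the square gives
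\begin{equation}\label{eq:parabola}
\rho(i/n)=\left(1+\lambda N^{-1/3}\right)\left(1-\frac{(i-i_*)^2}{N^2}\right).
\end{equation}
So, uniformly for bounded $s$,
\begin{equation}\label{eq:drift}
\E\xi_{i+1}=1+(\lambda-s^2+o(1))N^{-1/3}\qquad\text{when } i=i_*+sN^{5/6}.
\end{equation}
The drift thus changes over $N^{5/6}$ steps, whereas the walk needs only $N^{2/3}$ steps to reach its natural height $N^{1/3}$. We will cut time into blocks on which the drift is almost constant.

\subsection{The limiting process}

We first check the properties of $\mu$ and $\Phi$ stated in the Introduction. Let $h=\Ai'/\Ai$. The equation $\Ai''(z)=z\Ai(z)$ gives
\[
h'(z)=z-h(z)^2=-\frac{1}{\Ai(z)^2}\int_z^\infty\Ai(x)^2\,dx<0 .
\]
So $z(v)$ is well defined, and $\mu$ is positive and continuous. The standard expansion $h(z)=-z^{1/2}-1/(4z)+O(z^{-5/2})$ as $z\to\infty$ gives $\mu(v)\sim1/(4|v|)$ as $v\to-\infty$. Hence $\Phi$ is finite, positive and continuous.

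Let $R$ be a Brownian motion with drift $v$, reflected at $0$, and write $\E_x$ for expectation when $R_0=x$. Put $A_t=\frac12\int_0^tR_s\,ds$, and define
\[
\overline\psi(v,T)=\E_0\left[e^{-A_T}\right],\qquad\underline\psi(v,T)=\E_1\left[e^{-A_T};\,R_T\le1\right].
\]

\begin{lem}\label{lem:eigen}
For each $v\in\R$, both $-T^{-1}\log\overline\psi(v,T)$ and $-T^{-1}\log\underline\psi(v,T)$ tend to $\mu(v)$ as $T\to\infty$.
\end{lem}

\begin{proof}
Since $R$ is monotone in its starting point, $\underline\psi\le\overline\psi$. So it suffices to bound $\overline\psi$ above and $\underline\psi$ below. Write $\mu=\mu(v)$. The function $f(x)=e^{-vx}\Ai(x+z(v))$ is positive and bounded on $[0,\infty)$, and it satisfies
\begin{equation}\label{eq:ode}
f''+2vf'=(x-2\mu)f,\qquad f'(0)=0 .
\end{equation}
By It\^o's formula, $e^{\mu t-A_t}f(R_t)$ is a martingale.

Fix $\eta\in(0,1)$, and let $\tau$ be the first time $t\ge(1-\eta)T$ at which $R_t\le2\mu/\eta$. If $\tau>T$, then $A_T\ge\mu T$. Applying the optional stopping theorem at $\tau\wedge T$, we obtain
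\[
\overline\psi(v,T)\le e^{-\mu T}+\frac{f(0)}{\min_{[0,2\mu/\eta]}f}\,e^{-\mu(1-\eta)T}.
\]
As $\eta$ is arbitrary, this is the required upper bound.

Now fix $\mu'>\mu$, and let $g$ solve (\ref{eq:ode}) with $\mu'$ in place of $\mu$ and with $g(0)=1$. We claim that $g$ has a zero. The function $w=e^{2vx}(g'f-gf')$ satisfies $w(0)=0$ and $w'=-2(\mu'-\mu)e^{2vx}fg$. If $g$ were always positive, then $w$ would be strictly decreasing. We would then have $(g/f)'=w/\Ai(x+z(v))^2\to-\infty$, which is a contradiction.

Let $x_0$ be the first zero of $g$. The process $e^{\mu't-A_t}g(R_t)$, stopped when $R$ hits $x_0$, is a martingale. Hence there is $c>0$ such that
\[
\E_x\left[e^{-A_t};\,R_t\le x_0\right]\ge ce^{-\mu't}\qquad\text{for all }x\le x_0/2\text{ and }t\ge0 .
\]
Moreover, $\E_x[e^{-A_1};R_1\le\min(1,x_0/2)]$ is bounded away from $0$ for $x\le\max(1,x_0)$. We use this bound on $[0,1]$ and on $[T-1,T]$, and the previous one in between. The Markov property gives $\underline\psi(v,T)\ge c'e^{-\mu'T}$ for $T\ge2$, with $c'>0$ independent of $T$.
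\end{proof}

\subsection{The invariance principle for a block}

\begin{lem}\label{lem:block}
Fix $v\in\R$ and $T>0$. Let $i=i_*+o(N)$ and $j=i+(T+o(1))N^{2/3}$, and replace $\xi_{i+1},\dots,\xi_j$ by independent Poisson variables of mean $1+vN^{-1/3}$.
\begin{itemize}
\item[(i)] If $Y_i=\fl{N^{1/3}}$, then $\E[W(i,j);\,Y_j\le N^{1/3}]\to\underline\psi(v,T)$.
\item[(ii)] If $X_i=0$, then the probability that steps $i+1,\dots,j$ are free of clashes tends to $\overline\psi(v,T)$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $N^{-1/3}Y_i\to x$. By the functional central limit theorem and the continuity of the reflection map, $N^{-1/3}Y_{i+\fl{tN^{2/3}}}$ converges in distribution, uniformly on compact time intervals, to $R_t$ started from $x$. Jointly with this,
\[
-\log W(i,j)=\frac{1+o(1)}{2N}\sum_{l=i}^{j-1}Y_l
\]
converges to $A_T$. Since $W\le1$ and $R_T$ has no atom at $1$, part (i) follows.

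For part (ii), start both $X$ and $Y$ from $0$ at time $i$, so that $\E W(i,j)\to\overline\psi(v,T)$. The difference $Y_l-X_l$ is at most the number of non-blank marks used by $X$ between times $i$ and $l$. By Doob's inequality, $\E Y_l=O(N^{1/3})$ throughout the block. Hence
\[
\E[Y_l-X_l]\le\sum_{k=i}^{j-1}\frac{\E Y_k}{n-k}=O(1).
\]
The probability of no clash differs from $\E W(i,j)$ by at most the probability that some mark $\omega_{l,k}$, with $i\le l<j$ and $X_l<k\le Y_l$, reads false. This is at most $\sum_l\E[Y_l-X_l]/(n-l)=O(N^{-1/3})$.
\end{proof}

The lemma holds for every sequence of blocks of the stated form, so the convergence is uniform over blocks within $O(N^{5/6})$ steps of $i_*$.

\section{The beginning and the end of the process}\label{sec:end}

Fix a large constant $K$. Let $i_+=\fl{i_*+KN^{5/6}}$. Let $i_-=\fl{i_*-KN^{5/6}}$ if $p>2/5$, and $i_-=0$ if $p=2/5$. We show that the steps outside $[i_-,i_+]$ contribute little.

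\begin{lem}\label{lem:outside}
There is a constant $C$ such that, for $K\ge10+2\sqrt{|\lambda|}$ and all large $n$,
\[
\E\left[W(0,i_-);\,Y_{i_-}\le N^{1/3}\right]\ge e^{-CN^{1/6}/K}
\]
and, for every $y\le N^{1/3}$,
\[
\E\left[W(i_+,n)\mid Y_{i_+}=y\right]\ge e^{-CN^{1/6}/K}.
\]
\end{lem}

\begin{proof}
We begin with a general estimate. Let $\Sigma_k$ be the centred partial sums of independent Poisson variables with means at most $1$, and let $0<\delta\le1$. Since $e^\delta-1-\delta\le\delta^2$, the process $\exp(\delta\Sigma_k-\delta^2k)$ is a supermartingale. Hence $\Prob(\sup_k(\Sigma_k-\delta k)\ge x)\le e^{-\delta x}$, and
\begin{equation}\label{eq:sup}
\E\sup_{k\ge0}(\Sigma_k-\delta k)\le1/\delta .
\end{equation}

For $l<i_-$ and for $l\ge i_+$, it follows from (\ref{eq:mean}) and (\ref{eq:parabola}) that $\E\xi_{l+1}\le1-(l-i_*)^2/(2N^2)$. Put $\delta_i=(i-i_*)^2/(20N^2)$. If $j<i\le i_-$, or if $i_+\le j<i$, then the average of $(l-i_*)^2$ over $j\le l<i$ is at least $(i-i_*)^2/5$. Therefore
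\[
\sum_{l=j+1}^i(\E\xi_l-1)\le-2\delta_i(i-j).
\]
We combine this with (\ref{eq:lindley}), or its analogue for the walk started from $y$, and apply (\ref{eq:sup}) to the $\xi_l$ read backwards from time $i$. This gives
\[
\E Y_i\le\frac1{\delta_i}\quad(0<i\le i_-),\qquad
\E[Y_i\mid Y_{i_+}=y]\le\frac1{\delta_i}+\left(N^{1/3}-\delta_i(i-i_+)\right)_+\quad(i\ge i_+).
\]
The last term vanishes unless $i-i_+=O(N^{2/3})$, so it contributes $O(1)$ to the expectation of $\sum_iY_i/(n-i)$. Treating the cases $i-i_*\le N/2$ and $i-i_*>N/2$ separately, we find that
\[
\sum_{i<i_-}\frac1{\delta_i(n-i)}+\sum_{i_+\le i<n}\frac1{\delta_i(n-i)}\le\frac{CN^{1/6}}K+O(\log n).
\]
The second claim now follows from (\ref{eq:W}) and Jensen's inequality.

The first claim is trivial if $p=2/5$. Otherwise, $\E Y_{i_-}\le20N^{1/3}/K^2\le N^{1/3}/4$. By Markov's inequality, with probability at least $1/2$ we have both $Y_{i_-}\le N^{1/3}$ and that $\sum_{i<i_-}Y_i/(n-i)$ is at most four times its mean. The claim follows from (\ref{eq:W}).
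\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:airy}]
Let $P_n(\lambda)$ be the probability of success on the Poisson formula. Let $I=[-K,K]$ if $p>2/5$, and $I=[0,K]$ if $p=2/5$. Partition $I$ into finitely many intervals $J$. For each of them, choose $v_J^-$ strictly below the infimum of $\lambda-s^2$ on $J$, and $v_J^+$ strictly above its supremum.

Fix $T>0$. Cut the steps $i=i_*+sN^{5/6}$ with $s\in J$ into $(1+o(1))|J|N^{1/6}/T$ blocks, each of length $(T+o(1))N^{2/3}$. By (\ref{eq:drift}), for large $n$ the means of the $\xi_i$ in these blocks lie between $1+v_J^-N^{-1/3}$ and $1+v_J^+N^{-1/3}$.

For an upper bound on $P_n(\lambda)$, we ignore clashes outside the blocks, reset $X$ to $0$ at the start of each block, and lower the means to $1+v_J^-N^{-1/3}$. By monotonicity and Lemma~\ref{lem:block}(ii),
\[
\liminf_{n\to\infty}\frac{-\log P_n(\lambda)}{N^{1/6}}\ge-\sum_J\frac{|J|}T\log\overline\psi(v_J^-,T).
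\]
For a lower bound, we use $P_n(\lambda)\ge\E W(0,n)$, and restrict to the event that $Y\le N^{1/3}$ at time $i_-$ and at the end of every block. The Markov property, monotonicity, Lemma~\ref{lem:block}(i) and Lemma~\ref{lem:outside} give
\[
\limsup_{n\to\infty}\frac{-\log P_n(\lambda)}{N^{1/6}}\le\frac{2C}K-\sum_J\frac{|J|}T\log\underline\psi(v_J^+,T).
\]
We let $T\to\infty$, using Lemma~\ref{lem:eigen}. We then refine the partition, so that both sums tend to $\int_I\mu(\lambda-s^2)\,ds$, and finally let $K\to\infty$. This proves the theorem for the Poisson formula.

Now let $Q_n(\lambda)$ be the probability of success on $F_p(n,r)$, and fix $\eta>0$. Except with probability at most $e^{-cn^{1/3}}$, the Poisson formula with parameter $\lambda+\eta$ has at least as many clauses of each length as $F_p(n,r)$. Similarly, the one with parameter $\lambda-\eta$ has at most as many. The probability of success is monotone in these numbers, so for large $n$,
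\[
P_n(\lambda+\eta)-e^{-cn^{1/3}}\le Q_n(\lambda)\le2P_n(\lambda-\eta).
\]
The term $e^{-cn^{1/3}}$ is negligible compared with $P_n(\lambda+\eta)$. Letting $\eta\to0$ and using the continuity of $\Phi$ completes the proof.
\end{proof}

\section{Appendix}

\subsection{A branching process calculation}

The following estimates are of a classical kind. We include a proof since we need them uniformly in $\kappa$.

\begin{lem}\label{lem:GW}
Let $(Z_g)_{g\ge0}$ be a Galton--Watson process with Poisson$(1-\kappa)$ offspring, where $0<\kappa<1$.
\begin{itemize}
\item[(i)] Suppose that $Z_0=1$. Let $M$ be the larger of $\max_gZ_g$ and the number of non-empty generations. Then $\E M^j\le C_j\kappa^{1-j}$ for each integer $j\ge2$, where $C_j$ depends only on $j$.
\item[(ii)] Suppose that $Z_0=k$. Then $\E\sum_gZ_g^2\le k^2/\kappa+k/\kappa^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $q_g=\Prob(Z_g>0)$, so that $q_0=1$ and $q_{g+1}=1-e^{-(1-\kappa)q_g}$. The inequalities $1-e^{-y}\le y/(1+y/2)$ and $1-\kappa\le e^{-\kappa}$ give $1/q_{g+1}\ge e^\kappa/q_g+1/2$. By induction, for each integer $x\ge1$,
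\[
q_{x-1}\le\frac{2(e^\kappa-1)}{e^{\kappa x}-1}.
\]
Next, $(1-\kappa)(e^\kappa-1)\le\kappa$, so $e^{\kappa Z_g}-1$ is a non-negative supermartingale. Hence $\Prob(\max_gZ_g\ge x)\le(e^\kappa-1)/(e^{\kappa x}-1)$. Using $e^\kappa-1\le2\kappa$ and $e^y-1\ge ye^{y/2}$, we conclude that
\[
\Prob(M\ge x)\le\frac6x\,e^{-\kappa x/2}.
\]
Therefore $\E M^j\le6j\sum_{x\ge1}x^{j-2}e^{-\kappa x/2}\le C_j\kappa^{1-j}$.

(ii) The variable $Z_g$ has mean $k(1-\kappa)^g$ and variance at most $k(1-\kappa)^g/\kappa$. Summing over $g$ gives the result.
\end{proof}

\end{document}
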